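\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\um}{{\underline{\mu}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\hgt}{ht}

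\begin{document}

\title[Rigidity and explicit form of the fixed point correspondence]{Rigidity and explicit form of the correspondence between $\C^*$-fixed points in Calogero--Moser spaces and Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prze\'zdziecki computed the bijection between $\C^*$-fixed points induced by one particular diffeomorphism from a smooth Calogero--Moser space of type $G(l,1,n)$ to a component of the $\Z/l\Z$-fixed locus of a Hilbert scheme. We show that his description holds, up to an explicit finite group, for every continuous $U(1)$-equivariant map which is injective on fixed points or on second cohomology. For $n\ge2$ exactly $2\cdot l!$ bijections occur, or eight if $l=n=2$. We also compute the hyper-K\"ahler rotation at every fixed point in closed form, by solving the real ADHM equation for an arbitrary monomial ideal in terms of skew standard tableaux.
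\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_n=(\Z/l\Z)\wr S_n$. The generalized Calogero--Moser space $\cY_\bh$ is the spectrum of the centre of the rational Cherednik algebra of $\Gamma_n$ at $t=0$, with parameter $\bh\in\Q^l$ \cite{EG}. We assume throughout that it is smooth. Its $\C^*$-fixed points are then labelled by the set $\cP(l,n)$ of $l$-multipartitions of $n$.

Let $\nu$ be an $l$-core and put $K=nl+|\nu|$. The $\Z/l\Z$-fixed locus in the Hilbert scheme of $K$ points in the plane has a component $\Hilb_K^\nu$ whose $\C^*$-fixed points are labelled by the partitions of $K$ with $l$-core $\nu$. Write $\nu=w*\varnothing$ with $w$ in the affine symmetric group. For a parameter $\bh$ determined by $w$, Gordon \cite{Gor} constructed a $U(1)$-equivariant diffeomorphism
\begin{equation}\label{Phi}
\Phi\colon\ \cY_\bh\longrightarrow\cX_\theta(n\delta)\longrightarrow\cX_{-\mathbf{\frac12}}(\bd)\longrightarrow\Hilb_K^\nu .
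\end{equation}
The middle terms are cyclic quiver varieties. The three arrows are the Etingof--Ginzburg isomorphism, a composite of reflection functors, and a rotation of complex structure. The main theorem of Prze\'zdziecki \cite[Theorem 1.4, Corollary 1.5]{Prz} says that the $l$-quotient of the partition $\Phi(\ul)$ is
\begin{equation}\label{Prz}
\quot\Phi(\ul)=\mathsf{pr}(w)\cdot\ul^t .
\end{equation}
Here $\ul^t$ is the componentwise transpose, and the image $\mathsf{pr}(w)\in S_l$ of $w$ permutes the components.

The proof in \cite{Prz} follows a fixed point through the three arrows, so it applies only to $\Phi$. Moreover, the last arrow is identified only indirectly, by comparing characters, since evaluating it means solving a system of nonlinear equations. We strengthen the theorem in both respects.

\subsection{Main results.}
Every permutation of $\cP(l,1)$ is a permutation of components, so we assume $n\geq2$ until \S\ref{sec:rot}. Let $\Sigma\cong S_l\times\Z/2\Z$ be the group of permutations of $\cP(l,n)$ generated by the permutations of components and by $\ul\mapsto\ul^t$. If $l=n=2$, we add the generator which exchanges $((1,1),\varnothing)$ with $(\varnothing,(2))$ and fixes the other three bipartitions. In that case $\Sigma$ is dihedral of order eight.

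\begin{theorem}\label{thmA}
Let $\cY_\bh$ be smooth, let $\nu$ be any $l$-core, and let $\Psi\colon\cY_\bh\to\Hilb_K^\nu$ be any continuous $U(1)$-equivariant map. The following are equivalent.
\begin{enumerate}
\item[a)] $\Psi$ is injective on the set of fixed points.
\item[b)] $\Psi^*$ is an isomorphism on $H^*(-,\C)$.
\item[c)] $\Psi^*$ is injective on $H^2(-,\C)$.
\item[d)] There is $\sigma\in\Sigma$ such that $\quot\Psi(\ul)=\sigma(\ul)$ for all $\ul\in\cP(l,n)$.
\end{enumerate}
The element $\sigma$ is determined by the effect of $\Psi$ on $H^2$. Every $\sigma\in\Sigma$ arises from an equivariant diffeomorphism.
\end{theorem}

Thus the appearance of the $l$-quotient in \eqref{Prz} is forced by topology. The construction of $\Phi$ only selects an element of $\Sigma$. The equivalence of a)--d) is proved without using \eqref{Prz}. It also shows that the information used in Gordon's original argument, in which Prze\'zdziecki found a gap, does determine the bijection (Remark \ref{gap}).

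Theorem \ref{thmA} rests on a statement about the centre of $\C\Gamma_n$, which we identify with the algebra of functions on $\cP(l,n)$ by means of central characters. Let $\cF_k$ be the span of the class sums of elements whose fixed space in $\C^n$ has codimension at most $k$. Call a map $\pi\colon\cP(l,n)\to\cP(l,n)$ \emph{filtered} if $\pi^*\cF_k\subseteq\cF_k$ for all $k$.

\begin{theorem}\label{thmB}
The filtered maps $\pi$ for which $\pi^*$ is injective on $\cF_1$ are precisely the elements of $\Sigma$. In particular, $\Sigma$ is the automorphism group of the filtered algebra $Z(\C\Gamma_n)$.
\end{theorem}

The difficulty is that $\cF_1$ has dimension only $l+1$ and in general does not separate multipartitions.

\subsection{The rotation in closed form.}
Let $I_\kappa\subset\C[x,y]$ be the monomial ideal of a partition $\kappa$ of $K$, and let $J\colon\C\to\C[x,y]/I_\kappa$ be the inclusion of the constants. To rotate the point $I_\kappa$, one needs the unique Hermitian metric on $\C[x,y]/I_\kappa$ for which
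\begin{equation}\label{ADHM}
[x,x^\dagger]+[y,y^\dagger]+JJ^\dagger=1 .
\end{equation}
The rotated point is then represented by $(x+y^\dagger,\,y-x^\dagger,\,-J^\dagger,\,J)$. Write $f^{\kappa/\alpha}$ for the number of standard tableaux of skew shape $\kappa/\alpha$, and $(i^j)$ for the rectangle with $j$ rows of length $i$.

\begin{theorem}\label{thmC}
For every $\kappa$, the monomials $x^iy^j\notin I_\kappa$ are orthogonal in the metric solving \eqref{ADHM}, and
\[
\|x^iy^j\|^2=\frac{(K-ij)!}{(K-(i+1)(j+1))!}\cdot\frac{f^{\kappa/((i+1)^{j+1})}}{f^{\kappa/(i^j)}} .
\]
\end{theorem}

Theorem \ref{metric} gives the solution for all positive parameters of the cyclic quiver. The matrices constructed in \cite{Wil,Prz} solve the complex moment map equation. Ours solve the real and the complex equations simultaneously.

\subsection{Related work.}
The bijection \eqref{Prz} has been used to study fixed loci of roots of unity \cite{BM}. Fixed points at singular parameters are described in \cite{GM}. Mathi\"a and Thiel \cite{MT} identified the characters of the corresponding simple modules at generic parameters with specialized wreath Macdonald polynomials. Griffeth \cite{Gri} has recently lifted the rotation to modules over Cherednik algebras. We do not use these results.

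The link between Theorems \ref{thmA} and \ref{thmB} is the computation of equivariant cohomology by Bonnaf\'e and Shan \cite{BS}, which extends that of Vasserot \cite{Vas}. A rigidity theorem in a similar spirit is Hoffman's, on endomorphisms of the cohomology of Grassmannians \cite{Hof}.

Equation \eqref{ADHM} describes noncommutative $U(1)$ instantons. Solutions for special shapes, such as a single row, appear in \cite{BN,IKS}; we know of no earlier solution for a general shape. Our method is classical. Lemma \ref{contig} consists of contiguity relations for Pad\'e denominators, which underlie the discrete-time Toda lattice \cite{SZ}. Ward \cite{War} observed that this lattice is a reduction of the discrete Nahm equations.

We do not treat singular $\cY_\bh$, and we compute the rotation only at the fixed points. Example \ref{irrational} shows that the rationality in Theorem \ref{thmC} already fails for homogeneous ideals.

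\section{Calogero--Moser spaces and quiver varieties}

In this section we fix notation and state the known results that we use.

\subsection{Partitions and shifted symmetric functions.}\label{shifted}
The length of a partition $\alpha$ is $\ell(\alpha)$. The content $c(\square)$ of a cell is its column index minus its row index. For a partition or a multipartition, $\cont$ denotes the sum of the contents of all cells. On partitions of a given size, $\cont$ is strictly increasing for the dominance order. We write $\ul=(\lambda^0,\dots,\lambda^{l-1})$.

We use the symmetric functions $\mathsf p_r,\mathsf e_r,\mathsf h_\alpha,\mathsf m_\alpha,\mathsf s_\alpha$ of \cite{Mac}. The algebra $\Lambda^*$ of shifted symmetric functions is the algebra of functions on partitions freely generated by
\[
\mathsf p_k^*(\alpha)=\sum_{r\geq1}\big((\alpha_r-r)^k-(-r)^k\big)=\sum_{\square\in\alpha}\big(c(\square)^k-(c(\square)-1)^k\big),\qquad k\geq1 .
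\]
It separates partitions. It is filtered by $\deg\mathsf p_k^*=k$, and the leading term of $\mathsf p_k^*$ is identified with $\mathsf p_k$. By \cite[\S3 and Theorem 8.1]{OO}, there is a unique $\mathsf s^*_\alpha\in\Lambda^*$ which has leading term $\mathsf s_\alpha$ and vanishes on all partitions of size less than $|\alpha|$. It vanishes at $\kappa$ unless $\alpha\subseteq\kappa$, and in that case
\begin{equation}\label{OO}
\mathsf s_\alpha^*(\kappa)=\frac{|\kappa|!}{(|\kappa|-|\alpha|)!}\,\frac{f^{\kappa/\alpha}}{f^\kappa}.
\end{equation}

The $l$-quotient is a bijection from the partitions of $K$ with $l$-core $\nu$ to $\cP(l,n)$. Its description by bead diagrams \cite[\S2.7]{JK} gives the following fact.
\begin{enumerate}
\item[(B)] There are integers $a_m\equiv m \pmod l$, depending only on $\nu$, such that adding a cell of content $c$ to the $m$-th component of $\quot\kappa$ adds to $\kappa$ a rim hook with contents $lc+a_m-r$, $0\le r<l$.
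\end{enumerate}

\subsection{Quiver varieties and rotation.}\label{quiver}
Let $V$ be a Hermitian space with an orthogonal $\Z/l\Z$-grading of dimension vector $\bd$. Let $G(\bd)$ be the group of graded automorphisms of $V$, and $U(\bd)$ its unitary subgroup. Consider quadruples $(X,Y,I,J)$, where $X$ and $Y$ are endomorphisms of $V$ of degrees $1$ and $-1$, $I\colon V_0\to\C$ and $J\colon\C\to V_0$. The group $\C^*$ acts by $(t^{-1}X,tY,I,J)$. Set
\[
\mu_\C=[X,Y]+JI,\qquad \mu_\R=[X^\dagger,X]+[Y^\dagger,Y]+I^\dagger I-JJ^\dagger .
\]
For $\theta,\theta'\in\Q^l$, acting by scalars on the graded pieces of $V$, put
\[
\cX_\theta(\bd)=\mu_\C^{-1}(\theta)/\!\!/G(\bd),\qquad
\cM(\theta,\theta';\bd)=\big(\mu_\C^{-1}(\theta)\cap\mu_\R^{-1}(\theta')\big)/U(\bd).
\]
When the action is free, $V$ descends to the \emph{tautological bundle}. The \emph{rotation} is the real linear automorphism
\begin{equation}\label{rotation}
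(X,Y,I,J)\mapsto(X+Y^\dagger,\ Y-X^\dagger,\ I-J^\dagger,\ J+I^\dagger).
\end{equation}
It commutes with $U(\bd)\times U(1)$. Expanding the brackets shows that it replaces $\mu_\C$ by $\mu_\R+\mu_\C-\mu_\C^\dagger$ and $\mu_\R$ by $-2(\mu_\C+\mu_\C^\dagger)$. Hence it identifies $\cM(\theta,\theta';\bd)$ with $\cM(\theta',-4\theta;\bd)$.

We use the parameters $\bh=(h,H_1,\dots,H_{l-1})$ of \cite{Gor,Prz}, and put $\delta=(1,\dots,1)$. The fixed point of $\cY_\bh$ labelled by $\ul$ is the central character of the baby Verma module attached to $\ul$. We need three facts.
\begin{enumerate}
\item[(Q1)] If $G(\bd)$ acts freely on $\mu_\C^{-1}(\theta)$, then all points of this fibre are stable for every $\theta'$, and the natural map $\cM(\theta,\theta';\bd)\to\cX_\theta(\bd)$ is a diffeomorphism \cite{Kin,Nak}.
\item[(Q2)] For smooth $\cY_\bh$ there is a $\C^*$-equivariant isomorphism $\cY_\bh\cong\cX_\theta(n\delta)$, with $\theta\in\Q^l$ as in (Q1) \cite{EG}. The $\C^*$-character of the tautological fibre at the fixed point $\ul$ does not depend on $\bh$, and it determines $\ul$ \cite[Theorems 1.1 and 1.2]{Prz}.
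\item[(Q3)] For $1\le i<l$, the $i$-th reflection functor gives a $\C^*$-equivariant isomorphism from $\cY_\bh$ to some $\cY_{\bh'}$ which exchanges the components $\lambda^{i-1}$ and $\lambda^i$ of the labels \cite[Theorems 1.2 and 1.3]{Prz}.
\end{enumerate}

\subsection{The Hilbert scheme.}\label{hilbert}
Let $\C^*$ act on $x$ and $y$ with weights $-1$ and $1$. Give $x^iy^j$ the degree $i-j$ modulo $l$. The ideal $I_\kappa$ is spanned by the $x^iy^j$ with $i\geq\kappa_{j+1}$. The remaining monomials correspond to the cells of $\kappa$, and $x^iy^j$ has content $i-j$.

Let $\bd$ be the dimension vector of $\C[x,y]/\mathfrak a$ for $\mathfrak a\in\Hilb_K^\nu$, and let $\zeta\in\Q_{>0}^l$. For every such $\mathfrak a$ there is a unique Hermitian metric on $\C[x,y]/\mathfrak a$, with orthogonal grading, for which
\begin{equation}\label{ADHMzeta}
[x,x^\dagger]+[y,y^\dagger]+JJ^\dagger=\zeta .
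\end{equation}
The map $\mathfrak a\mapsto(x,y,0,J)$ identifies $\Hilb_K^\nu$ with $\cM(0,-\zeta;\bd)$; see \cite{Kin} and \cite[Chapters 3 and 4]{NakL}. The rotation takes this space to $\cX_{-\zeta}(\bd)$. For $\zeta=\frac1{2l}\delta$ its inverse is the last arrow of \eqref{Phi}, up to a dilation of the plane.

\section{The centre of the group algebra}

In this section we prove Theorem \ref{thmB}. We first find the action of a filtered map on $\cF_1$. We then show that a filtered map which acts trivially on $\cF_1$ cannot increase the length of any component, and deduce that it is the identity.

\subsection{The filtration.}
Each cycle of an element $g\in\Gamma_n$ has a length $r$ and a cycle product $\gamma$ in the cyclic group, which we write multiplicatively. Call the cycle \emph{neutral} if $\gamma=1$. The codimension $\cod(g)$ of the fixed space of $g$ is $n$ minus the number of neutral cycles. It satisfies $\cod(gg')\le\cod(g)+\cod(g')$.

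Let $\chi_0,\dots,\chi_{l-1}$ be the characters of the cyclic group, let $Z_0,\dots,Z_{l-1}$ be alphabets, and set
\[
\mathsf s_\ul=\prod_m\mathsf s_{\lambda^m}[Z_m],\qquad \mathsf p_r(\gamma)=\sum_m\chi_m(\gamma^{-1})\,\mathsf p_r[Z_m].
\]
The characteristic map \cite[Chapter I, Appendix B]{Mac} identifies class functions on $\Gamma_n$ with symmetric functions of total degree $n$ in these alphabets. The irreducible character labelled by $\ul$, whose degree we denote by $d_\ul$, corresponds to $\mathsf s_\ul$. The indicator function of a class corresponds to a non-zero multiple of the product of the $\mathsf p_r(\gamma)$ over its cycles.

We call the factors $\mathsf p_r(1)=\mathsf p_r[Z_0+\dots+Z_{l-1}]$ neutral. The $\mathsf p_r(\gamma)$ with $\gamma\neq1$ have the same span as the differences $\mathsf p_r[Z_a-Z_m]$.

\begin{lemma}\label{dictionary}
Let $\psi=\sum a_\ul\mathsf s_\ul$ and put $\widehat\psi(\ul)=a_\ul/d_\ul$. Expand $\psi$ in monomials in the $\mathsf p_r(\gamma)$.
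\begin{enumerate}
\item[a)] We have $\widehat\psi\in\cF_k$ if and only if every monomial has at least $n-k$ neutral factors.
\item[b)] If every monomial has fewer than $n-k$ neutral factors, then $\sum a_\ul d_\ul\varphi(\ul)=0$ for all $\varphi\in\cF_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\widehat\psi$ corresponds to the central element $|\Gamma_n|^{-1}\sum_g\psi(g^{-1})g$. This proves a). The sum in b) is the value of the class function $\psi$, extended linearly, on the central element $\varphi$. Their supports are disjoint.
\end{proof}

Let $\alpha$ be a partition of $j\le n$. Since $d_\ul=n!\prod_m f^{\lambda^m}/|\lambda^m|!$, the Pieri rule and \eqref{OO} give
\begin{equation}\label{hat}
\widehat\psi(\ul)=\frac{(n-j)!}{n!}\,\mathsf s^*_\alpha(\lambda^m)\qquad\text{for }\psi=\mathsf s_\alpha[Z_m]\,\mathsf p_1(1)^{n-j}.
\end{equation}
Let $\mathsf p_j^\#\in\Lambda^*$ be the image of $\mathsf p_j$ under the linear map $\mathsf s_\alpha\mapsto\mathsf s_\alpha^*$. Then $\mathsf p_j^\#-\mathsf p_j^*$ has degree less than $j$. We have $\mathsf p_1^\#(\alpha)=|\alpha|$ and $\mathsf p_2^\#(\alpha)=2\cont(\alpha)$.

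Consider the class of elements with one cycle of length $j$ and product $\gamma$, all other cycles being neutral of length one. By \eqref{hat}, its class sum is a non-zero multiple of
\begin{equation}\label{cycle}
C_{j,\gamma}(\ul)=\sum_m\chi_m(\gamma)\,\mathsf p_j^\#(\lambda^m).
\end{equation}
The classes of codimension one are those with $j=1$, $\gamma\ne1$, and the one with $j=2$, $\gamma=1$. Hence $\cF_1$ consists of the affine functions of
\[
v(\ul)=\big(|\lambda^0|,\dots,|\lambda^{l-1}|,\cont(\ul)\big).
\]

\subsection{The action on $\cF_1$.}
We have $|\cont(\ul)|\le\binom n2$, with equality only when $\ul$ is a single row or column in a single component. So the convex hull of $v(\cP(l,n))$ is the $l$-dimensional prism
\[
\Pi=\Big\{(n_m)\in\R_{\geq0}^l \ \Big|\ \sum n_m=n\Big\}\times\Big[-\tbinom n2,\tbinom n2\Big].
\]
If $l=n=2$, then $v$ maps $\cP(2,2)$ bijectively to the vertices and the centre of a rectangle, and $\Sigma$ is the group of its affine symmetries. In all cases $\Sigma$ acts faithfully on $\Pi$ by affine maps.

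\begin{lemma}\label{linear}
The elements of $\Sigma$ are filtered, and $\Sigma$ acts faithfully on $\cF_1/\cF_0$. If $\pi$ is filtered and $\pi^*$ is injective on $\cF_1$, then $v\circ\sigma\circ\pi=v$ for some $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Transposition comes from twisting by the sign character of $S_n$, so it is filtered. A permutation of the alphabets fixes $\mathsf p_r(1)$ and preserves the span of the other $\mathsf p_r(\gamma)$. Permuting components does not change $d_\ul$, so it is a filtered map by Lemma \ref{dictionary} a). If $l=n=2$, then $\cF_2$ contains all functions and $\Sigma$ preserves $\cF_1$. Since a finite group contains no non-trivial translation, the action on $\cF_1/\cF_0$ is faithful.

For $\pi$ as in the statement, $v\circ\pi=T\circ v$ with $T$ an invertible affine map of the affine span of $\Pi$. It maps the finite set $v(\cP(l,n))$ injectively to itself. Hence it permutes this set and preserves $\Pi$. If $l=n=2$, we are done.

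Otherwise we claim that $T$ permutes the two facets $\cont=\pm\binom n2$. For $l=1$ there are no other facets. For $l\geq3$ these two facets have $l$ vertices each, while the others have $2(l-1)\neq l$. For $l=2$ and $n\geq3$, each of these two edges contains exactly two points of $v(\cP(2,n))$. The other edges contain at least three, which come from $(n)$, $(n-1,1)$ and $(1^n)$.

After composing with an element of $\Sigma$, the map $T$ therefore fixes every vertex of one of the two facets. Each such vertex has a unique neighbour in the opposite facet. So $T$ fixes all vertices and is the identity.
\end{proof}

\subsection{Two triangular families.}
Fix $m$, and order the pairs $\hgt_m(\ul)=(-|\lambda^m|,\cont(\ul))$ lexicographically.

\begin{lemma}\label{triangular}
Let $\ul\in\cP(l,n)$. The least $k$ for which $\cF_k$ contains a function $\varphi$ satisfying
\begin{equation}\label{peak}
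\varphi(\ul)\neq0,\qquad \varphi(\um)=0\ \text{ whenever }\hgt_m(\um)<\hgt_m(\ul),
\end{equation}
is $k=n-\ell(\lambda^m)$.
\end{lemma}

\begin{proof}
Consider
\[
A=\mathsf m_{\lambda^m}[Z_m]\prod_{a\neq m}\mathsf s_{\lambda^a}[Z_a-Z_m],\qquad
B=\mathsf h_{\lambda^m}[Z_0+\dots+Z_{l-1}]\prod_{a\neq m}\mathsf s_{\lambda^a}[Z_a].
\]
The part of $A$ of lowest degree in $Z_m$ is $\mathsf m_{\lambda^m}[Z_m]\prod_{a\ne m}\mathsf s_{\lambda^a}[Z_a]$. The difference $\mathsf m_\alpha-\mathsf s_\alpha$ is a combination of Schur functions of partitions strictly dominated by $\alpha$. Hence $A-\mathsf s_\ul$ is a combination of $\mathsf s_\um$ with $\hgt_m(\um)<\hgt_m(\ul)$.

The part of $B$ of highest degree in $Z_m$ is $\mathsf h_{\lambda^m}[Z_m]\prod_{a\ne m}\mathsf s_{\lambda^a}[Z_a]$. The difference $\mathsf h_\alpha-\mathsf s_\alpha$ involves only partitions strictly dominating $\alpha$. Hence $B-\mathsf s_\ul$ is a combination of $\mathsf s_\um$ with $\hgt_m(\um)>\hgt_m(\ul)$.

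Every power sum monomial in $\mathsf h_\alpha$ has at least $\ell(\alpha)$ factors. So every monomial of $B$ has at least $\ell(\lambda^m)$ neutral factors. By Lemma \ref{dictionary} a), the function $\widehat B$ lies in $\cF_{n-\ell(\lambda^m)}$, and it satisfies \eqref{peak}.

Every power sum monomial in $\mathsf m_\alpha$ has at most $\ell(\alpha)$ factors, and $\mathsf s_{\lambda^a}[Z_a-Z_m]$ involves no neutral factors. So every monomial of $A$ has at most $\ell(\lambda^m)$ neutral factors. Suppose that $k<n-\ell(\lambda^m)$ and that $\varphi\in\cF_k$ satisfies \eqref{peak}. Lemma \ref{dictionary} b), applied to $A$, gives $d_\ul\varphi(\ul)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{interpolation}
If $\varphi\in\cF_k$ vanishes on $U_{m,k}=\{\ul\mid\lambda^m_1\geq n-k\}$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Transposition is filtered, so we may assume instead that $\varphi$ vanishes whenever $\ell(\lambda^m)\geq n-k$. If $\varphi\neq0$, choose $\ul$ in its support with $\hgt_m(\ul)$ minimal. Then \eqref{peak} holds and $k<n-\ell(\lambda^m)$, contrary to Lemma \ref{triangular}.
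\end{proof}

\begin{lemma}\label{monotone}
Let $\pi$ be filtered with $v\circ\pi=v$. If $\um=\pi(\ul)$, then $\ell(\mu^m)\le\ell(\lambda^m)$ for all $m$.
\end{lemma}

\begin{proof}
Choose $\varphi\in\cF_{n-\ell(\mu^m)}$ satisfying \eqref{peak} at the point $\um$. Since $\pi$ preserves $\hgt_m$, the function $\varphi\circ\pi\in\cF_{n-\ell(\mu^m)}$ satisfies \eqref{peak} at $\ul$. Lemma \ref{triangular} gives $n-\ell(\mu^m)\geq n-\ell(\lambda^m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}.}
By Lemma \ref{linear}, it suffices to show that a filtered map $\pi$ with $v\circ\pi=v$ is the identity. Fix $m$ and $1\le j\le n$, and let
\[
g(\ul)=\mathsf s^*_{(1^j)}(\lambda^m).
\]
This function is non-zero exactly when $\ell(\lambda^m)\geq j$. By Lemma \ref{monotone}, $g\circ\pi$ vanishes wherever $g$ does.

If $l\geq2$, put $k=j$ and choose $r\neq m$. If $l=1$, put $k=j-1$ and $r=m$. In both cases \eqref{hat} and Lemma \ref{dictionary} a) show that $g\in\cF_k$, and hence $g\circ\pi\in\cF_k$.

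There is exactly one point of $U_{r,k}$ at which $g$ is non-zero. For $l\geq2$ it has $\lambda^r=(n-j)$ and $\lambda^m=(1^j)$. For $l=1$ it is the hook $(n-j+1,1^{j-1})$. So there is a scalar $b$ such that $g\circ\pi-bg$ vanishes on $U_{r,k}$. By Lemma \ref{interpolation}, $g\circ\pi=bg$.

The multipartition with $\lambda^m=(1^n)$ is determined by its image under $v$, so $\pi$ fixes it. As $g$ is non-zero there, $b=1$.

Thus $\pi$ preserves $\mathsf s^*_{(1^j)}(\lambda^m)$ for all $m$ and $j\le n$, and for $j>n$ these functions are zero. The $\mathsf s^*_{(1^j)}$ have leading terms $\mathsf e_j$, so they generate $\Lambda^*$ and separate partitions. Hence $\pi$ is the identity. \qed

\section{$\C^*$-fixed points under equivariant maps}

We now deduce Theorem \ref{thmA}. The fixed points of both $\cY_\bh$ and $\Hilb_K^\nu$ will be identified with $\cP(l,n)$, the latter by $I_\kappa\mapsto\quot\kappa$.

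\subsection{Equivariant cohomology.}
Let $M$ be either of the two varieties, and write $H^*_{U(1)}(\mathrm{pt},\C)=\C[u]$. Restricting to the fixed points and setting $u=1$ maps $H^{2k}_{U(1)}(M,\C)$ onto a space $\cG_k(M)$ of functions on $\cP(l,n)$. These spaces form an increasing multiplicative filtration. Bonnaf\'e and Shan \cite[Theorem A and its proof]{BS} showed that the image of the restriction map for $\cY_\bh$ is the Rees algebra of $\cF$. In other words,
\begin{equation}\label{BS}
\cG_k(\cY_\bh)=\cF_k .
\end{equation}

The odd cohomology of $\cY_\bh$ vanishes \cite[Theorem 1.8]{EG}, and by \eqref{Phi} so does that of $\Hilb_K^\nu$. Hence $H^*_{U(1)}(M,\C)$ is free over $\C[u]$. By the localization theorem, restriction to the fixed points is injective. We obtain isomorphisms
\begin{equation}\label{graded}
H^{2k}(M,\C)\cong\cG_k(M)/\cG_{k-1}(M),
\end{equation}
which are natural for continuous equivariant maps.

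For the Hilbert scheme we need to know the filtration in terms of the $l$-quotient. We compute it directly, so as not to rely on \eqref{Prz}.

\begin{proposition}\label{hilbfilt}
We have $\cG_k(\Hilb_K^\nu)=\cF_k$ for all $k$.
\end{proposition}

\begin{proof}
Write $\cG_k=\cG_k(\Hilb_K^\nu)$. By \eqref{Phi} and \eqref{BS}, $\dim\cG_k=\dim\cF_k$. So it suffices to prove $\cF_k\subseteq\cG_k$.

The weights at $I_\kappa$ of the $m$-th graded summand of the tautological bundle are, up to a common sign, the contents of $\kappa$ congruent to $m$ modulo $l$. Taking equivariant Chern characters, we see that
\[
S_m(\phi)=\sum_{\square\in\kappa,\ c(\square)\equiv m}\phi(c(\square))
\]
lies in $\cG_k$ for every polynomial $\phi$ of degree at most $k$.

Put $\phi^-(c)=\phi(c-1)$ and $\ul=\quot\kappa$. A rim hook with contents $b-l+1,\dots,b$ contributes $\phi(b)-\phi(b-l)$ to $S_m(\phi)-S_{m+1}(\phi^-)$ if $b\equiv m$, and zero otherwise. By (B),
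\[
S_m(\phi)-S_{m+1}(\phi^-)=\mathrm{const}+\sum_{\square\in\lambda^m}\big(\phi(lc(\square)+a_m)-\phi(lc(\square)+a_m-l)\big).
\]
As $\phi$ varies, the summand runs over all polynomials in $c(\square)$ of degree less than $k$. In particular $\mathsf p_k^*(\lambda^m)\in\cG_k$. Hence every element of $\Lambda^*$ of degree at most $k$, evaluated at $\lambda^m$, lies in $\cG_k$.

Next take $\phi(c)=c^k$. By (B) and the previous paragraph,
\[
\sum_mS_m(\phi)\equiv l^{k+1}\sum_m\sum_{\square\in\lambda^m}c(\square)^k\pmod{\cG_k}.
\]
It follows that $\sum_m\mathsf p_{k+1}^*(\lambda^m)\in\cG_k$. Formula \eqref{cycle} now gives $C_{j,\gamma}\in\cG_j$ and $C_{j,1}\in\cG_{j-1}$. So the class sum of an element $g$ with only one cycle other than neutral cycles of length one lies in $\cG_{\cod(g)}$.

For general $g$ we use the induction of Farahat and Higman, on the number of basis vectors of $\C^n$ not fixed by $g$. The product of the class sums of the individual cycles of $g$ lies in $\cG_{\cod(g)}$. It is a positive multiple of the class sum of $g$, plus class sums of elements which move fewer basis vectors and have codimension at most $\cod(g)$. The latter lie in $\cG_{\cod(g)}$ by induction.
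\end{proof}

\subsection{Equivariant diffeomorphisms.}

\begin{proposition}\label{realize}
Every element of $\Sigma$ is induced by a $U(1)$-equivariant diffeomorphism of $\cY_\bh$.
\end{proposition}

\begin{proof}
We first compare two smooth spaces $\cY_\bh$ and $\cY_{\bh'}$, following Nakajima \cite[\S4]{Nak}. Let $\theta$ and $\theta'$ be their parameters from (Q2). By (Q1) and \eqref{rotation}, there are diffeomorphisms
\[
\cX_\theta(n\delta)\cong\cM(\theta,\theta';n\delta)\cong\cM(\theta',-4\theta;n\delta)\cong\cX_{\theta'}(n\delta).
\]
They are induced by $U(n\delta)\times U(1)$-equivariant maps of quadruples, so they lift equivariantly to the tautological bundles. By (Q2), the resulting diffeomorphism $\cY_\bh\to\cY_{\bh'}$ preserves the labels of the fixed points.

It is therefore enough to realize each generator of $\Sigma$ by an equivariant isomorphism from $\cY_\bh$ to some $\cY_{\bh'}$. For $S_l$ this is (Q3).

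Twisting by the sign character of $S_n$ is a graded isomorphism between the Cherednik algebras with parameters $(h,H_1,\dots,H_{l-1})$ and $(-h,H_1,\dots,H_{l-1})$. It takes the baby Verma module of $\ul$ to that of $\ul^t$.

If $l=n=2$, rotation of the plane through $\pi/4$ normalizes $\Gamma_2$ and exchanges its two classes of reflections. It gives a graded isomorphism between Cherednik algebras whose parameters on these classes are exchanged. On irreducible characters it induces the additional generator of $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}
Put $\pi(\ul)=\quot\Psi(\ul)$. By \eqref{BS} and Proposition \ref{hilbfilt}, $\pi$ is filtered. By \eqref{graded}, the map $\Psi^*$ on $H^{2k}$ is the map induced by $\pi^*$ on $\cF_k/\cF_{k-1}$.

If a) holds, then $\pi$ is bijective. So $\pi^*$ is injective, hence bijective, on each $\cF_k$, and b) follows. Clearly b) implies c). If c) holds, then $\pi^*$ is injective on $\cF_1$, because it is the identity on the constants $\cF_0$. Theorem \ref{thmB} then gives d). Finally, d) implies a).

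By Lemma \ref{linear}, $\sigma$ is determined by its action on $\cF_1/\cF_0$. The first paragraph of the proof of Proposition \ref{realize}, together with \eqref{Phi}, gives one equivariant diffeomorphism $\cY_\bh\to\Hilb_K^\nu$. It satisfies a), and hence d). Composing it with the diffeomorphisms of Proposition \ref{realize}, we obtain every $\sigma\in\Sigma$. \qed

\begin{remark}\label{gap}
Gordon's argument for \eqref{Prz} compares values of the function
\[
c_\bh(\ul)=l\sum_m(H_1+\dots+H_m)|\lambda^m|+lh\cont(\ul)+\mathrm{const}.
\]
It can therefore determine the bijection only up to a permutation $\sigma$ preserving $c_\bh$, and $c_\bh$ need not be injective \cite[\S10]{Prz}. By Theorem \ref{thmA}, this permutation lies in $\Sigma$.

Smoothness implies that $h\neq0$ and that the partial sums $H_1+\dots+H_m$, $0\le m<l$, are distinct \cite[Lemma 4.3]{Gor}. So no non-trivial element of $S_l\times\Z/2\Z$ preserves $c_\bh$. If $l=n=2$, smoothness also gives $H_1\neq\pm h$, and then $c_\bh$ separates the vertices of $\Pi$. In all cases $\sigma=1$.
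\end{remark}

\section{$\C^*$-fixed points under rotation}\label{sec:rot}

In this section we solve \eqref{ADHMzeta} at $I_\kappa$. The partition $\kappa$ and the positive numbers $\zeta_m$, $m\in\Z/l\Z$, are arbitrary.

\subsection{The determinants $D_{i,j}$.}
Choose real numbers $\xi_k$, $k\in\Z$, with $\xi_m-\xi_{m-1}=\zeta_m$. They form an increasing sequence. Let $\mathbb B=\{\kappa_r-r\mid r\geq1\}$, and for $m\in\Z$ define
\[
R_m(z)=\frac{\prod_{k\notin\mathbb B,\ k<m}(z-\xi_k)}{\prod_{k\in\mathbb B,\ k\geq m}(z-\xi_k)}.
\]
Both products are finite, and
\begin{equation}\label{step}
R_{m+1}=(z-\xi_m)R_m .
\end{equation}
For large $m$, the function $R_m$ is a polynomial of degree $m$. Hence for every $m$ its expansion at infinity has the form $\sum_{r\ge0}b_r^{(m)}z^{m-r}$ with $b_0^{(m)}=1$. Put $b^{(m)}_r=0$ for $r<0$. For $i,j\geq0$ set
\[
D_{i,j}=\det\big(b^{(i-j)}_{i-r+s}\big)_{1\le r,s\le j}.
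\]
In particular $D_{i,0}=D_{0,j}=1$.

For a polynomial $P$, let $L_m(P)$ be the coefficient of $z^{-1}$ in the expansion of $PR_m$ at infinity. Then $L_m(z^s)=b^{(m)}_{m+s+1}$. Reversing the order of the rows gives
\begin{equation}\label{hankel}
\det\big(L_{i-j}(z^{r+s})\big)_{0\le r,s<j}=(-1)^{j(j-1)/2}D_{i,j}.
\end{equation}

\begin{lemma}\label{positive}
We have $D_{i,j}>0$ if $(i^j)\subseteq\kappa$, and $D_{i,j}=0$ otherwise. If all $\zeta_m$ equal $1$, then $D_{i,j}=\mathsf s^*_{(i^j)}(\kappa)$.
\end{lemma}

\begin{proof}
We may assume $i,j\geq1$. Put $m=i-j$. Let $a$ be the number of factors in the denominator of $R_m$, so that the numerator has $a+m$ factors. Then $j\le a$ if and only if $\kappa_j-j\geq m$, that is, if and only if $(i^j)\subseteq\kappa$.

The determinant \eqref{hankel} is unchanged by a common translation of the $\xi_k$. Indeed, translating $z$ preserves residues and changes the basis $1,z,\dots,z^{j-1}$ unitriangularly. So we may assume $\xi_{m-1}<0<\xi_m$. Then
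\[
\sum_r b_r^{(m)}t^r=\frac{\prod_{k\notin\mathbb B,\ k<m}(1+|\xi_k|t)}{\prod_{k\in\mathbb B,\ k\geq m}(1-|\xi_k|t)} .
\]
By the Jacobi--Trudi identity, $D_{i,j}$ is the hook Schur function of shape $(i^j)$ in two sets of $a$ and $a+m$ positive variables. A hook Schur function of shape $\alpha$ in these variables has non-negative coefficients, and it is non-zero exactly when $\alpha_{a+1}\le a+m$ \cite{BR}. For $\alpha=(i^j)$ this condition says that $j\le a$ or $i\le a+m$. These two inequalities are equivalent, which proves the first claim.

For the second claim take $\xi_k=k$ and let $\kappa$ vary. The ratio of $R_m$ to the corresponding function for the empty partition is
\[
\prod_{r\geq1}\frac{z+r}{z-\kappa_r+r}=\exp\sum_{k\geq1}\frac{\mathsf p_k^*(\kappa)}{kz^k}.
\]
Hence $b_r^{(m)}$ is an element of $\Lambda^*$ with leading term $\mathsf h_r$, and $D_{i,j}$ has leading term $\mathsf s_{(i^j)}$. By the first claim, $D_{i,j}$ vanishes when $|\kappa|<ij$. It therefore equals $\mathsf s^*_{(i^j)}$, by \S\ref{shifted}.
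\end{proof}

\subsection{Orthogonal polynomials.}
Suppose that $(i^j)\subseteq\kappa$, which includes the cases $i=0$ and $j=0$. Set
\[
N_{i,j}=D_{i+1,j+1}/D_{i,j}.
\]
By Lemma \ref{positive}, $N_{i,j}$ is positive if $x^iy^j\notin I_\kappa$, and zero otherwise. By \eqref{hankel} there is a unique monic polynomial $Q_{i,j}$ of degree $j$ with
\begin{equation}\label{orth}
L_{i-j}(z^rQ_{i,j})=0\qquad(0\le r<j).
\end{equation}
The next moment is a quotient of two consecutive determinants \eqref{hankel}:
\begin{equation}\label{norm}
L_{i-j}(z^jQ_{i,j})=(-1)^jN_{i,j}.
\end{equation}

\begin{lemma}\label{contig}
Put $m=i-j$.
\begin{enumerate}
\item[a)] Let $i\geq1$ and $x^{i-1}y^j\notin I_\kappa$, and put $u_{i,j}=N_{i,j}/N_{i-1,j}$. Then
\[ Q_{i,j+1}=(z-\xi_{m-1})Q_{i,j}-u_{i,j}Q_{i-1,j}.\]
\item[b)] Let $j\geq1$ and $x^iy^{j-1}\notin I_\kappa$, and put $v_{i,j}=N_{i,j}/N_{i,j-1}$. Then
\[ Q_{i+1,j}=Q_{i,j}+v_{i,j}Q_{i,j-1}.\]
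\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses say that $(i^{j+1})\subseteq\kappa$ in a) and $((i+1)^j)\subseteq\kappa$ in b), so all terms are defined. In each case the right-hand side $P$ is monic of the correct degree. It remains to check the conditions \eqref{orth} which characterize the left-hand side.

In a), equation \eqref{step} gives
\[
L_{m-1}(z^rP)=L_m(z^rQ_{i,j})-u_{i,j}L_{m-1}(z^rQ_{i-1,j}).
\]
Both terms vanish for $r<j$, and they cancel for $r=j$ by \eqref{norm}. In b), we have
\[
L_{m+1}(z^rP)=L_m\big(z^r(z-\xi_m)Q_{i,j}\big)+v_{i,j}L_{m+1}(z^rQ_{i,j-1}).
\]
Both terms vanish for $r<j-1$. For $r=j-1$ they equal $(-1)^jN_{i,j}$ and $(-1)^{j-1}N_{i,j}$.
\end{proof}

\subsection{The metric and the fixed point.}
We extend the notation of Lemma \ref{contig} by setting $v_{i,0}=0$, $u_{0,j}=0$ for $j\geq1$, and $u_{0,0}=N_{0,0}$. Let $e_{i,j}$ be the class of $x^iy^j$ in $\C[x,y]/I_\kappa$, with $e_{i,j}=0$ if an index is negative.

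\begin{theorem}\label{metric}
The solution of \eqref{ADHMzeta} at $I_\kappa$ is the metric in which the non-zero $e_{i,j}$ are orthogonal and
\[
\|e_{i,j}\|^2=D_{i+1,j+1}/D_{i,j}.
\]
The rotation takes $I_\kappa$ to the fixed point of $\cX_{-\zeta}(\bd)$ represented by
\begin{gather*}
Xe_{i,j}=e_{i+1,j}+v_{i,j}e_{i,j-1},\qquad Ye_{i,j}=e_{i,j+1}-u_{i,j}e_{i-1,j},\\
Ie_{i,j}=-\delta_{i,0}\delta_{j,0}N_{0,0},\qquad J(1)=e_{0,0},
\end{gather*}
where $x^iy^j\notin I_\kappa$. This quadruple satisfies $\mu_\C=-\zeta$ and $\mu_\R=0$.
\end{theorem}

\begin{proof}
Let $\beta_{i,j}$ be the sum of the roots of $Q_{i,j}$, so that $\beta_{i,0}=0$. Comparing subleading coefficients in Lemma \ref{contig} gives, under the hypotheses of a) and b) respectively,
\begin{equation}\label{beta}
\beta_{i,j+1}-\beta_{i,j}=\xi_{i-j-1}+u_{i,j},\qquad \beta_{i+1,j}-\beta_{i,j}=-v_{i,j}.
\end{equation}
The second identity is also true for $j=0$.

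We claim that the first is also true for $i=0$. For $j\geq1$, the equation $L_{-j}(Q_{0,j})=0$ reads $\beta_{0,j}=b_1^{(-j)}$. By \eqref{step}, $b_1^{(-j-1)}=b_1^{(-j)}+\xi_{-j-1}$ for all $j$. This proves the claim for $j\geq1$. For $j=0$ it gives $\beta_{0,1}=\xi_{-1}+b_1^{(0)}$, and $b_1^{(0)}=D_{1,1}=u_{0,0}$.

Now let $x^iy^j\notin I_\kappa$ and $m=i-j$. We compute $\beta_{i+1,j+1}-\beta_{i,j}$ from \eqref{beta} in two ways, through $\beta_{i,j+1}$ and through $\beta_{i+1,j}$. The result is
\[
\xi_{m-1}+u_{i,j}-v_{i,j+1}=-v_{i,j}+\xi_m+u_{i+1,j},
\]
that is,
\begin{equation}\label{balance}
u_{i,j}-u_{i+1,j}+v_{i,j}-v_{i,j+1}=\zeta_m .
\end{equation}

The stated metric is positive definite by Lemma \ref{positive}. In this metric, $x^\dagger e_{i,j}=u_{i,j}e_{i-1,j}$ and $y^\dagger e_{i,j}=v_{i,j}e_{i,j-1}$. Also $J^\dagger e_{i,j}=\delta_{i,0}\delta_{j,0}N_{0,0}$. So the operators
\[
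xx^\dagger+JJ^\dagger,\qquad x^\dagger x,\qquad yy^\dagger,\qquad y^\dagger y
\]
act on $e_{i,j}$ by $u_{i,j}$, $u_{i+1,j}$, $v_{i,j}$ and $v_{i,j+1}$ respectively. Thus \eqref{balance} is equation \eqref{ADHMzeta}. The remaining statements follow by applying \eqref{rotation} to $(x,y,0,J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $l=1$ and $\zeta=1$ in Theorem \ref{metric}, and apply Lemma \ref{positive} and \eqref{OO}.
\end{proof}

The determinant $D_{i,j}$ is homogeneous of degree $ij$ in $\zeta$. So for the parameter $\zeta=\frac1{2l}\delta$ of \eqref{Phi}, the formula of Theorem \ref{thmC} is multiplied by $(2l)^{-i-j-1}$.

\begin{example}
Let $\kappa=(3,3)$ and $\zeta=1$. The squared norms of $1,x,x^2$ are $6,18,24$, and those of $y,xy,x^2y$ are $12,12,8$. At the monomial $xy$, equation \eqref{balance} reads $\frac{12}{12}-\frac{8}{12}+\frac{12}{18}=1$.
\end{example}

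\begin{example}\label{irrational}
Let $\mathfrak a=(x^2-2y^2)+(x,y)^3$ and $\zeta=1$. The substitutions $(x,y)\mapsto(tx,\pm ty)$ with $|t|=1$ preserve $\mathfrak a$. By uniqueness they preserve the metric, so the basis $1,x,y,xy,y^2$ is orthogonal. Taking the trace of \eqref{ADHM} gives $\|1\|^2=5$.

Put $\|x\|^2=5a$ and $\|y\|^2=5b$. The equation at $1$ is $a+b=4$. The equations at $xy$ and $y^2$ give $\|xy\|^2/\|x\|^2=b/4$ and $\|x^2\|^2/\|x\|^2=4b/(a+4b)$. The equation at $x$ becomes
\[
a-\frac b4-\frac{4b}{a+4b}=1 .
\]
Hence $b^2=16/5$ and $\|y\|^2=4\sqrt5$. So the metric of a homogeneous ideal defined over $\Q$ need not be rational.
\end{example}

\end{document}
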